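# Conductance distribution of a ballistic chaotic cavity with an arbitrary number of voltage probes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conductance $G$ of a chaotic cavity and the voltages on $K$ invasive probes attached to it are studied by random-matrix theory. Their joint distribution is computed exactly, for any $K$ and any number of channels in each lead, in the case of ideal leads and broken time-reversal symmetry ($\beta=2$). It is a piecewise rational function, given by a finite sum over classical networks with integer conductances. For one probe, $P(G)$ consists of rational functions and logarithms. For all three symmetry classes, with or without tunnel barriers, $P(G)$ is shown to be smooth except at finitely many rational values of $G$.

## I. Introduction

A voltage probe draws no net current, but it exchanges electrons with the conductor and thereby destroys their phase memory [1]. Brouwer and Beenakker [2] and Baranger and Mello [3] investigated how this affects the conductance distribution $P(G)$ of a chaotic cavity. The distribution in Ref. 2 is for one probe and for single-channel contacts to source and drain. It was found in closed form for an ideal single-channel probe, and by quadrature for wider probes.

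Later work extended these results in several directions. Reference 4 treated a probe with many weakly coupled channels. It gave $P(G)$ as a four-fold integral for single-channel contacts, and the mean and variance for very wide contacts. The reflection eigenvalues are known for a non-ideal lead of any width [5], but with a probe $G$ depends on the eigenvectors as well. The probe voltage has been studied in a single-channel three-terminal device [6]. Cavities with several probes have been treated numerically [7] and to leading order in the inverse channel number [8]. Without a probe, $P(G)$ is known for all channel numbers, and its singularities lie at integer $G$ [9,10]. To our knowledge, no exact distribution has been published for a cavity with a probe and multi-channel contacts, or for a cavity with more than one probe.

Here we solve both problems for ideal leads and $\beta=2$. We obtain the joint distribution of $G$ and all probe voltages, for any number of probes and any channel numbers. The result is Eq. (2.7), with coefficients given by Eq. (4.4). It also determines the distribution of the four-terminal resistance. In the geometry of Ref. 2, with an $N$-channel probe at voltage $v$ and unit bias, it reduces to

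$$P(G,v)=\frac{N(N+1)\,\mu^{2N}}{[v(1-v)]^{N+1}}\left(\frac12-\frac{\mu}{2N+1}\right),\qquad \mu=\min(G,1-G,v,1-v). \tag{1.1}$$

Here and below $G$ is in units of $2e^2/h$.

The difficulty is that $G$ is a nonlinear function of the transmission probabilities. We avoid it by holding the probe voltages fixed and imposing zero probe current afterwards, as in the Kac–Rice formula [11]. At fixed voltages the currents are generated by the Harish-Chandra–Itzykson–Zuber integral [12], and the Jacobian of the constraint is a correlation function of that integral.

Section II formulates the problem and carries out this reduction. A single probe is treated in Sec. III by a character expansion. Any number of probes is treated in Sec. IV, using a formula of Eynard and Prats Ferrer [13]. In Sec. V we locate the singularities of $P(G)$ for all $\beta$ and arbitrary tunnel barriers.

## II. Formulation of the problem

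The cavity has $K+2$ leads, and lead $k$ has $N_k\ge1$ channels. Lead $0$ is the source, at voltage $V_0=1$. Lead $K+1$ is the drain, at $V_{K+1}=0$. Leads $1,\dots,K$ are the probes. The electrons are non-interacting and at zero temperature.

The scattering matrix $S$ has dimension $M=\sum_kN_k$ and blocks $s_{kl}$. With $T_{kl}={\rm tr}\,s_{kl}s_{kl}^\dagger$, also for $k=l$, the currents are [1]

$$I=\Lambda V,\qquad \Lambda_{kl}=N_k\delta_{kl}-T_{kl}. \tag{2.1}$$

By unitarity all row and column sums of $\Lambda$ vanish. The probe voltages follow from $I_1=\dots=I_K=0$, and then $G=I_0$. In Secs. II–IV the average $\langle\cdots\rangle$ is over the Haar measure of $U(M)$.

With probability one all $T_{kl}$ are positive. The probe block of $\Lambda$ is then strictly diagonally dominant, so that

$$D=\det(\Lambda_{kl})_{1\le k,l\le K}>0 .$$

Each probe voltage is a weighted mean of the other voltages and lies between 0 and 1. It suffices to consider $1>V_1>\dots>V_K>0$, since the other orderings follow by relabeling the probes.

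We first regard all voltages as fixed, and define

$$\Psi(x,V)=\langle D\,e^{-x\cdot I}\rangle=e^{-\sum_kN_kx_kV_k}\,\langle D\,e^{{\rm tr}\,XSYS^\dagger}\rangle . \tag{2.2}$$

The diagonal matrices $X$ and $Y$ equal $x_k$ and $V_k$ on the channels of lead $k$. We have $x\cdot I=\sum_{j=1}^{K+1}u_jC_j$, where $u_j=x_{j-1}-x_j$ and

$$C_j=\sum_{k<j}I_k=\sum_{k<j\le l}(T_{lk}V_k-T_{kl}V_l)\ \ge\ (V_{j-1}-V_j)\sum_{k<j\le l}T_{kl}\ \ge 0. \tag{2.3}$$

The inequality holds because the total transmission across a cut is the same in both directions. Thus $\Psi$ is the Laplace transform of the $D$-weighted distribution of the currents $C_j$, and it can be inverted for ${\rm Re}\,u_j>0$.

In Secs. III and IV we will find that

$$\Psi(x,V)=\sum_mR_m(x,V)\,e^{-x\cdot I^m}. \tag{2.4}$$

The sum is finite and runs over integer matrices $m$ with row and column sums $N_k$. The currents $I^m$ and $C^m_j$ are those of the classical network with $T$ replaced by $m$. Each $R_m$ is a polynomial with rational coefficients, divided by a product of differences $x_k-x_l$ and $V_k-V_l$.

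Such a function is inverted by partial fractions [14]. Regard $x_e=x_k-x_l$, with $k<l$, as an edge $e$ joining two leads, and order the edges in some fixed way. If the edges in a denominator contain a cycle with last edge $e_0$, multiply by the identity $1=\sum_{e\ne e_0}\pm x_e/x_{e_0}$ of that cycle. This shifts powers to later edges, so after finitely many steps no cycles remain. Complete each set of edges to a spanning tree, and expand the numerator in the $x_e$ of that tree. Then $R_m$ is a finite sum of monomials

$$a(V)\prod_{e\in{\rm tree}}x_e^{-n_e}. \tag{2.5}$$

Let $j_e$ be the current from $k$ to $l$ along $e$ when currents $I$ are injected into the tree. The change of variables from $C_j$ to $j_e$ has unit Jacobian, and $x\cdot I=\sum_ex_ej_e$. If all $n_e\ge1$, the inverse transform of (2.5) is therefore

$$a(V)\prod_{e\in{\rm tree}}\Theta(j_e)\,\frac{j_e^{\,n_e-1}}{(n_e-1)!}, \tag{2.6}$$

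with $\Theta$ the step function. If some $n_e\le0$, the inverse transform is supported on $j_e=0$, and we discard it. We denote the sum of the terms (2.6) by $\hat R_m(I)$.

The joint distribution of the conductance and the probe voltages is

$$\boxed{\,P(G,V)=\sum_m\hat R_m(I^*-I^m),\qquad I^*=(G,0^+,\dots,0^+,-G).\,} \tag{2.7}$$

The symbol $0^+$ matters only if some $j_e$ vanishes identically in $G$ and $V$. Its sign is then fixed by giving each probe an infinitesimal positive current, which returns through the drain. The other conditions $j_e=0$ define finitely many hyperplanes in the space of $G,V_1,\dots,V_K$, with integer coefficients. Between them, $P(G,V)$ is a polynomial divided by a product of voltage differences.

To prove Eq. (2.7), prescribe probe currents $\iota=(I_1,\dots,I_K)$. Let $V(S,\iota)$ be the resulting probe voltages and $G(S,\iota)$ the source current. At fixed $S$ the map from probe voltages to probe currents is affine, with Jacobian $D$. For any test function $\phi$ and any probability density $\chi$, we therefore have

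$$\int d\iota\,\chi(\iota)\,\big\langle\phi\big(G(S,\iota),V(S,\iota)\big)\big\rangle=\int dV\,\big\langle D\,\chi(I_1,\dots,I_K)\,\phi(I_0,V)\big\rangle . \tag{2.8}$$

Choose $\phi$ continuous, with compact support inside the ordered region and away from the hyperplanes. Choose $\chi$ supported in the cube $(\delta,2\delta)^K$. For small $\delta$ no $j_e$ vanishes on the support of the integrand. The average on the right is then an integral against the density $\sum_m\hat R_m(I-I^m)$, and the right-hand side tends to $\int dG\,dV\,\phi P$ as $\delta\to0$. The left-hand side tends to $\langle\phi(G,V)\rangle$ by dominated convergence.

It remains to show that no hyperplane carries probability. An affine function of $G$ and $V$, multiplied by $D$, is a polynomial in $S$ and $S^*$. It vanishes with probability zero unless it vanishes identically on $U(M)$.

Let $S$ permute one channel of each lead along two cycles and reflect all other channels. One cycle passes through the source and a subset of the probes, the other through the drain and the remaining probes. Then $D>0$, $G=0$, and $V$ is an arbitrary corner of the unit cube. A single cycle through all leads gives $G=1$. No hyperplane contains all these points, which completes the proof.

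## III. Single voltage lead

For $K=1$ we write $N_1=N$, $V_1=v$, $w=1-v$, $n=N_0+N_2$, and $h=N_0N_2$. We shift $x$ and $V$ by constants so that both vanish in the probe. Only the $n\times n$ block $r$ of $S$ belonging to source and drain then enters Eq. (2.2). On this block $X$ has eigenvalues $u_1,-u_2$, and $Y$ has eigenvalues $w,-v$. The Jacobian is $D=n-{\rm tr}\,rr^\dagger$.

We expand in Schur functions $s_\kappa$, using the standard identities [15]

$$e^{{\rm tr}\,Z}=\sum_\kappa\frac{s_\kappa(Z)}{H_\kappa},\qquad \int dU\,s_\kappa(AUBU^\dagger)=\frac{s_\kappa(A)s_\kappa(B)}{s_\kappa(1)} .$$

Here $H_\kappa$ is the product of the hook lengths of the partition $\kappa$. Since $r$ is invariant under left and right multiplication by $U(n)$,

$$\langle D\,e^{{\rm tr}\,XrYr^\dagger}\rangle=\sum_\kappa\frac{s_\kappa(X)s_\kappa(Y)}{H_\kappa\,s_\kappa(1_n)^2}\,\langle D\,s_\kappa(rr^\dagger)\rangle . \tag{3.1}$$

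The same group integral over $U(M)$ gives $\langle s_\kappa(rr^\dagger)\rangle=s_\kappa(1_n)^2/s_\kappa(1_M)$. In terms of $l_a=\kappa_a+n-a$, with $a=1,\dots,n$, one has $H_\kappa s_\kappa(1_M)=\prod_a(l_a+N)!/(N+n-a)!$.

Multiplication of $s_\kappa$ by ${\rm tr}\,rr^\dagger$ adds one box to $\kappa$ in all possible ways. Hence

$$\frac{\langle {\rm tr}\,rr^\dagger\,s_\kappa\rangle}{\langle s_\kappa\rangle}=\sum_a\frac{l_a+1}{l_a+N+1}\prod_{b\ne a}\frac{l_a+1-l_b}{l_a-l_b}=n-N+N\prod_a\frac{l_a+N}{l_a+N+1}. \tag{3.2}$$

For the second equality, consider the function

$$\frac{z+1}{z+N+1}\prod_b\frac{z+1-l_b}{z-l_b}.$$

Its residues at $z=l_a$ are the terms of the sum. Its only other pole is at $z=-N-1$, and all residues add up to $n-N$.

The weight in Eq. (3.1) is thus the difference of two products over $a$. The Cauchy–Binet formula turns each into a determinant:

$$\langle D\,e^{{\rm tr}\,XrYr^\dagger}\rangle=N\prod_{a=0}^{n-1}(N+a)!\;\frac{\det f_1(X_aY_b)-\det f_2(X_aY_b)}{\Delta(X)\Delta(Y)}. \tag{3.3}$$

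Here $X_a,Y_b$ are the eigenvalues, taken distinct for the moment, $\Delta(X)=\prod_{a<b}(X_a-X_b)$, and

$$f_1(z)=\sum_{l\ge0}\frac{z^l}{(l+N)!}=z^{-N}\Big(e^z-\sum_{j<N}\frac{z^j}{j!}\Big),\qquad f_2(z)=f_1(z)-\frac{f_1(z)-1/N!}{z}.$$

When the eigenvalues coalesce, rows and columns are replaced by derivatives with respect to $\ln X_a$ and $\ln Y_b$. The result is

$$\Psi=\frac{{\cal N}\,e^{-N_0u_1w-N_2u_2v}\,(\det F_1-\det F_2)}{(u_1+u_2)^{h}\,(u_1w)^{N_0(N_0-1)/2}\,(u_2v)^{N_2(N_2-1)/2}},\qquad {\cal N}=\frac{N\prod_{a=0}^{n-1}(N+a)!}{\big(\prod_{i<N_0}i!\,\prod_{i<N_2}i!\big)^2}. \tag{3.4}$$

The $n\times n$ matrix $F_\nu$ has four blocks, labeled by $k,l\in\{0,2\}$. Block $(k,l)$ has elements $(z\,d/dz)^{i+j}f_\nu(z)$, with $0\le i<N_k$ and $0\le j<N_l$. They are evaluated at $z=z_{kl}$, where

$$z_{00}=u_1w,\qquad z_{02}=-u_1v,\qquad z_{20}=-u_2w,\qquad z_{22}=u_2v .$$

Expansion of the determinants gives the form (2.4). The entry $m_{kl}$ counts the factors $e^{z_{kl}}$, and the remaining entries of $m$ follow from its row and column sums. Each term is a Laurent polynomial in $v$ and $w$ times

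$$u_1^{-p}u_2^{-q}(u_1+u_2)^{-h}e^{-u_1C_1^m-u_2C_2^m},\qquad C^m_1=m_{02}+m_{01}w,\quad C_2^m=m_{20}+m_{21}v .$$

Put $\gamma_j=G-C_j^m$. The inverse transform vanishes unless both $\gamma_j$ are positive. For $0<\gamma_1\le\gamma_2$ only the pole at $u_2=0$ contributes, and gives

$$\sum_{j=0}^{q-1}\binom{-h}{j}\frac{\gamma_1^{\,p+h+j-1}\,\gamma_2^{\,q-j-1}}{(p+h+j-1)!\,(q-j-1)!}. \tag{3.5}$$

Terms containing the factorial of a negative integer are zero. For $0<\gamma_2<\gamma_1$ one interchanges $\gamma_1\leftrightarrow\gamma_2$ and $p\leftrightarrow q$.

The integration over $v$ is now elementary, since the primitives are rational apart from $\ln v$ and $\ln w$. The integrand changes form where $\gamma_1=\gamma_2$, which happens at rational $v$ independent of $G$. It also changes form where $\gamma_1=0$ or $\gamma_2=0$. At such a point both $v$ and $w$ are rational multiples of $G$ minus an integer. The order of all these points changes only at finitely many rational values of $G$. Between two such values,

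$$P(G)=Q(G)+\sum_{j=0}^{\max(N_0,N_2)}Q_j(G)\ln|G-j| . \tag{3.6}$$

The $Q_j$ are polynomials, and $Q$ is a rational function with poles only at integers. This holds for all $N_0$, $N$, and $N_2$.

As an application we take $N_0=N_2=1$. We write $f_\nu(z)=\int_0^1dt\,g_\nu(t)e^{z(1-t)}$, with $g_1=t^{N-1}/(N-1)!$ and $g_2=(1-t/N)g_1$. Equation (3.4) becomes

$$\Psi=\frac{N(N+1)}{u_1+u_2}\int_0^1\!\!\int_0^1dt\,dt'\,(tt')^{N-1}[N(t+t')-tt']\left(e^{-u_1wt-u_2vt'}-e^{-u_1(1-vt)-u_2(1-wt')}\right).$$

Division by $u_1+u_2$ corresponds to integration along the diagonal $C_1=C_2=g$, from $0$ to $G$. On this diagonal the first exponential contributes

$$N(N+1)\,g^{2N-1}(N-g)\,(vw)^{-N-1}\quad\text{for }0<g<\min(v,w).$$

The second contributes minus the same expression with $g\to1-g$. Integration over $g$ gives Eq. (1.1).

The distribution is symmetric about $G=\frac12$. For $G\le\frac12$, with $y=G/(1-G)$, integration of Eq. (1.1) over $v$ gives

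$$\begin{aligned}P(G)={}&(N+1)y^N+\frac{2N(N+1)}{2N+1}\Bigg\{(-1)^N\Big[\ln(1-G)-\sum_{k=1}^N\frac{(-y)^k}{k}\Big]\\&+G^{2N}\big(N+\tfrac12-G\big)\Big[\sum_{k=1}^N\binom{2N-k}{N}\frac{1-y^k}{kG^k}-\binom{2N}{N}\ln y\Big]\Bigg\}.\end{aligned} \tag{3.7}$$

Two known limits provide a check. For $N=1$ we recover the result of Ref. 2,

$$P(G)=\tfrac43\left[2G-2G^2-(3G^2-2G^3)\ln G-(1-3G^2+2G^3)\ln(1-G)\right].$$

For $N\gg1$, Eq. (1.1) approaches $2N^2\exp[-4N\max(|G-\frac12|,|v-\frac12|)]$. This gives $P(G)=N(1+|\xi|)e^{-|\xi|}$ with $\xi=4N(G-\frac12)$, the non-Gaussian limit of Ref. 4.

## IV. Multiple voltage leads

We now compute $R_m$ for arbitrary $K$. The Jacobian has the expansion

$$D=\sum_J\Big(\prod_{k\notin J}N_k\Big)\det(-T_{ab})_{a,b\in J}, \tag{4.1}$$

where $J$ runs over the subsets of the probes and $k$ over the probes outside $J$. The transmission probabilities are the residues of

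$$W(\xi,\eta)={\rm tr}\,(\xi-X)^{-1}S(\eta-Y)^{-1}S^\dagger=\sum_{k,l}\frac{T_{kl}}{(\xi-x_k)(\eta-V_l)} .$$

Attach complex variables $\xi_a,\eta_a$ to each $a\in J$. The minor in Eq. (4.1) is then the residue of $\det[1-W(\xi_a,\eta_b)]_{a,b\in J}$ at $\xi_a=x_a$, $\eta_a=V_a$.

We need the following result of Eynard and Prats Ferrer [13], which generalizes a formula of Morozov. Define a matrix, indexed by the permutations $\pi,\pi'$ of $J$, by

$${\cal M}_{\pi\pi'}(\zeta,\omega)=\prod_{a\in J}\left[\delta_{\pi(a)\pi'(a)}-\frac{1}{(\xi_a-\zeta)(\eta_{\pi(a)}-\omega)}\right].$$

At fixed $\xi,\eta$ these matrices commute for all $\zeta,\omega$. If $X$ and $Y$ have distinct eigenvalues $X_i$ and $Y_i$, then

$$\Big\langle e^{{\rm tr}\,XSYS^\dagger}\prod_{a\in J}[1-W(\xi_a,\eta_{\pi(a)})]\Big\rangle=\frac{c_M}{\Delta(X)\Delta(Y)}\sum_{\sigma}{\rm sgn}\,\sigma\,\Big[\prod_{i=1}^Me^{X_iY_{\sigma(i)}}{\cal M}(X_i,Y_{\sigma(i)})\Big]_{\pi\pi}. \tag{4.2}$$

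The sum is over the permutations of $1,\dots,M$. We have reversed the signs of $X$ and $\xi$ relative to Ref. 13. The constant $c_M=\prod_{j=1}^{M-1}j!$ is fixed by the case of empty $J$, for which ${\cal M}=1$ and Eq. (4.2) is the integral of Ref. 12. Both sides are rational in $\xi$ and $\eta$, so the identity extends from large to all values of these variables.

To allow for degenerate eigenvalues, let $A(\zeta)=\det(\zeta-X)$ and $B(\omega)=\det(\omega-Y)$. The right-hand side of Eq. (4.2) equals

$$\frac{c_M}{M!}\oint\prod_{i=1}^M\frac{d\zeta_i\,d\omega_i}{(2\pi i)^2}\,\frac{e^{\zeta_i\omega_i}}{A(\zeta_i)B(\omega_i)}\;\Delta(\zeta)\Delta(\omega)\Big[\prod_i{\cal M}(\zeta_i,\omega_i)\Big]_{\pi\pi}. \tag{4.3}$$

The contours enclose the eigenvalues but not the $\xi_a,\eta_a$. Indeed, the residues give a double sum over permutations, which collapses to the single sum because the matrices commute. Equation (4.3) is continuous in the eigenvalues. It therefore remains valid for $A=\prod_k(\zeta-x_k)^{N_k}$ and $B=\prod_l(\omega-V_l)^{N_l}$.

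Each residue of Eq. (4.3) places every pair $(\zeta_i,\omega_i)$ at some point $(x_{k_i},V_{l_i})$. Let $m_{kl}$ be the number of pairs at $(x_k,V_l)$. There are $M!/\prod m_{kl}!$ equivalent placements with a given $m$.

Suppose that more than $N_k$ of the $\zeta_i$ sit at $x_k$. Expand $\Delta(\zeta)$ in powers of $\zeta_i-x_k$. Every monomial contains one of these variables to a power at least $N_k$, which cancels its pole, so the residue vanishes. The same applies to the $\omega_i$. Hence all row and column sums of $m$ equal the channel numbers.

Combining Eqs. (2.2) and (4.1)–(4.3), we obtain Eq. (2.4) with $m_{kl}\ge0$ and

$$\boxed{\begin{aligned}R_m={}&\frac{c_M}{\prod_{k,l}m_{kl}!}\sum_J\Big(\prod_{k\notin J}N_k\Big)\mathop{\rm Res}_{\xi_a=x_a,\ \eta_a=V_a}\ \mathop{\rm Res}_{\zeta_i=x_{k_i},\ \omega_i=V_{l_i}}\\&\Delta(\zeta)\Delta(\omega)\prod_{i=1}^M\frac{e^{\zeta_i\omega_i-x_{k_i}V_{l_i}}}{A(\zeta_i)B(\omega_i)}\sum_\pi{\rm sgn}\,\pi\,\Big[\prod_{i=1}^M{\cal M}(\zeta_i,\omega_i)\Big]_{\pi\pi}.\end{aligned}} \tag{4.4}$$

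The residues in $\zeta,\omega$ are taken first. The Taylor coefficients of the exponentials are polynomials in $x$ and $V$, and all denominators are differences $x_k-x_l$ or $V_k-V_l$. Thus $R_m$ has the form assumed in Sec. II.

Equations (2.7) and (4.4) give $P(G,V)$ with no integrations left. The conductance distribution is its integral over the probe voltages. The four-terminal resistance between probes $a$ and $b$, in units of $h/2e^2$, has the distribution

$$P({\cal R})=\int dG\,dV\,P(G,V)\,\delta\big({\cal R}-(V_a-V_b)/G\big).$$

The terms (2.6) are supported on $C_j\ge0$. A network $m$ therefore contributes only if all its currents $C_j^m$ are at most $G$. By Eq. (2.3), only the totally reflecting network $m_{kl}=N_k\delta_{kl}$ survives if $G$ is smaller than every voltage step $V_{j-1}-V_j$.

We illustrate this regime for two probes, with one channel in each of the four leads. Define $\epsilon_{kl}=[(x_k-x_l)(V_k-V_l)]^{-1}$ and $\epsilon=\epsilon_{12}$. The terms in Eq. (4.4) are evaluated as follows.

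- The set $J=\{k\}$ contributes $-(1-\epsilon)e_k$, where $e_k=(1-\epsilon_{0k})(1-\epsilon_{k3})$.
- For $J=\{1,2\}$, each of the two probe factors ${\cal M}$ has the residue $\begin{pmatrix}\epsilon-1&\epsilon\\ \epsilon&\epsilon\end{pmatrix}$.
- For the same $J$, the factors of leads $i=0,3$ equal $\begin{pmatrix}p_i&q_i\\ q_i&p_i+q_i/\epsilon\end{pmatrix}$, where $p_i=(1-\epsilon_{i1})(1-\epsilon_{i2})$ and $q_i=\epsilon_{i1}\epsilon_{i2}$.

Multiplying out, we find $R_m=12\,{\cal D}/\Delta(x)\Delta(V)$, with

$${\cal D}=1-(1-\epsilon)(e_1+e_2)+(1-2\epsilon)e_1e_2-(1+2\epsilon)q_0q_3-2\epsilon(p_0q_3+q_0p_3). \tag{4.5}$$

Since ${\cal D}$ is linear in each $\epsilon_{kl}$, the inverse transform replaces $\epsilon_{kl}$ by $j_{kl}/(V_k-V_l)$. One then integrates over all non-negative edge currents $j_{kl}$ that carry $G$ from source to drain. These satisfy $j_{01}=j_{12}+j_{13}$ and $j_{23}=j_{12}+j_{02}$, and they fill the simplex $j_{12}+j_{13}+j_{02}\le G$. The integral of $j_{12}^ij_{13}^jj_{02}^k$ over this simplex is $i!\,j!\,k!\,G^{i+j+k+3}/(i+j+k+3)!$.

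Let the voltage steps be $a=1-V_1$, $b=V_1-V_2$, and $c=V_2$. For $G<\min(a,b,c)$ the result is

$$P=\frac{12}{[abc(a+b)(b+c)]^2}\left[(5b+4ac)\frac{G^5}{5!}-(12+24b+8ac)\frac{G^6}{6!}+(72+40b)\frac{G^7}{7!}-144\,\frac{G^8}{8!}\right]. \tag{4.6}$$

## V. Time-reversal symmetry and tunnel barriers

The role of the integer networks is not special to $\beta=2$. Let $S$ belong to any of the three circular ensembles, with an arbitrary smooth weight. This includes the Poisson kernel [16] for tunnel barriers of non-zero transparency in any of the leads. We show that $P(G)$ is infinitely differentiable outside a finite set of rational numbers, which does not depend on the weight. For $\beta=4$, transposes below are to be read as duals and integers as multiples of $\frac12$.

Consider any scattering matrix $S_0$. Let ${\cal B}$ consist of source, drain, and all probes linked to them by chains of non-zero $T_{kl}$. The direction of the links is immaterial, by the sum rules for $\Lambda$. Let ${\cal A}$ contain the remaining probes. Then $S_0=S_{\cal B}\oplus S_{\cal A}$. The conductance $G_{\cal B}$ of the cavity with only the leads in ${\cal B}$ is an analytic function near $S_{\cal B}$, because its probe block is invertible.

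We first determine the critical values of $G_{\cal B}$. Let $V$ be the voltages for $\Lambda$, and let $x$ be those for $\Lambda^{\rm T}$ with the same source and drain values. Then $G_{\cal B}=x\cdot\Lambda V$, and this expression is stationary in the probe entries of both $x$ and $V$. For $\beta=2$, the variation $\delta S=iHS$ gives

$$\delta G_{\cal B}=-i\,{\rm tr}\,H[SYS^\dagger,X].$$

For $\beta=1,4$ we have $X=Y$, and the variation $\delta S=i(HS+SH^{\rm T})$ gives twice this value. At a critical point, $X$ therefore commutes with $SYS^\dagger$, and the products of their spectral projectors have integer traces.

Merge the rows of $\Lambda$ with equal $x_k$, and the columns with equal $V_l$. The merged matrix has integer entries bounded by $M$. Thus $G_{\cal B}$ is the stationary value of one of finitely many polynomials of degree at most two with integer coefficients. Such a polynomial is constant on its stationary set, which is a rational affine space. The critical values therefore form a finite set ${\cal E}$ of rational numbers.

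Now suppose that $G_{\cal B}(S_{\cal B})\notin{\cal E}$. There is then a Hermitian $H$, acting on the channels of ${\cal B}$, such that $dG_{\cal B}/dt\neq0$ along the flow $S\to e^{iHt}S$. For $\beta=1,4$ the flow is $S\to e^{iHt}Se^{iH^{\rm T}t}$. Apply the same flow to a generic $S$ near $S_0$, and eliminate the probes in ${\cal A}$. This replaces $\Lambda$ by

$$\Lambda_{\cal BB}-T_{\cal BA}\Lambda_{\cal AA}^{-1}T_{\cal AB}. \tag{5.1}$$

The matrix $\Lambda_{\cal AA}^{-1}$ is non-negative and independent of $t$. The entries of the subtracted matrix are therefore non-negative. By the sum rules they add up to the total transmission from ${\cal A}$ to ${\cal B}$, which is independent of $t$ and tends to zero as $S\to S_0$. They are trigonometric polynomials in $t$ with a fixed finite set of frequencies, so all their $t$-derivatives tend to zero as well.

Near $S_0$, then, $dG/dt$ is bounded away from zero and all higher $t$-derivatives are bounded. The flow preserves the invariant measure. Repeated integration by parts shows that $\langle\chi(S)e^{i\tau G}\rangle$ decays faster than any power of $\tau$, for any smooth $\chi$ supported near $S_0$. Such a neighborhood contributes a smooth function to $P(G)$.

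If instead $G_{\cal B}(S_{\cal B})\in{\cal E}$, Eq. (5.1) shows that $G$ stays close to this value near $S_0$. A sufficiently small neighborhood then contributes nothing to a given closed interval disjoint from ${\cal E}$. The space of scattering matrices is compact, so a finite partition of unity completes the proof.

For one probe and $\beta=1,2$, the set ${\cal E}$ consists of integers and of the values

$$G_m=m_{02}+\frac{m_{01}m_{12}}{m_{10}+m_{12}} .$$

These are the only possible breakpoints of Eq. (3.6). Fractional breakpoints do occur. For $G<\frac12$, Eq. (1.1) gives

$$P'(G)=N(N+1)\,G^{2N-1}(N-G)\int_G^{1-G}\frac{dv}{(vw)^{N+1}} .$$

The derivative of $G^{2N-1}(N-G)$ vanishes at $G=\frac12$ only for $N=1$. Since $P(G)=P(1-G)$, the third derivative of $P$ jumps at $G=\frac12$ for every $N\ge2$.

## VI. Conclusion

We have obtained the joint distribution of the conductance and the probe voltages of a chaotic cavity, for any number of probes and any channel numbers. It is piecewise rational, and it fixes the statistics of both two-terminal and four-terminal measurements outside the large-channel limit. For one probe, the conductance distribution is elementary for all widths of the three leads. The singularities of $P(G)$, which lie at integers in a phase-coherent cavity, can move to rational values once probes are attached.

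The explicit formulas require ideal leads and broken time-reversal symmetry. For $\beta=1,4$, or with tunnel barriers, we have located the possible singularities but have not obtained $P(G)$ itself. The reduction (2.8) remains valid in those cases, and what is missing is the analogue of Eq. (4.2).
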